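# Shape and binding energy of wall-vortex composite solitons in two-component Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the shape and energy of a domain wall pulled by any number of vortex lines, on either side, in immiscible two-component Bose-Einstein condensates. Such walls have been described by the logarithmic profile of the nonlinear sigma model with a fitted tension. We work directly with the three-dimensional Gross-Pitaevskii energy in a wide cylinder and assume no symmetry. We prove that in every ground state the wall height is, to leading order, an explicit quadratic form in the logarithms of the distances to the vortices. Its coefficients involve only the winding numbers, the two phase stiffnesses and the tension of the planar wall. We also obtain the binding energy of the vortex end points, which is cubic in the logarithms and contains three- and four-body terms. The results hold for all masses and couplings in the immiscible regime, uniformly in the vortex positions.

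## I. INTRODUCTION

A system whose vacuum manifold is disconnected and contains noncontractible loops supports both domain walls and vortex lines, and a vortex can end on a wall. These composites are called D-brane solitons, and their junctions are called boojums. In the massive nonlinear sigma model (NL$\sigma$M) they are known exactly [1,2]. The wall lies at

$$z=m_\sigma^{-1}\ln|u|,\tag{1}$$

where $m_\sigma$ is its tension and $u$ is a rational function of the complex horizontal coordinate. The zeros and poles of $u$ are the vortices on the two sides. The heights produced by different vortices add, and the energy does not depend on their positions.

Immiscible two-component Bose-Einstein condensates (BECs) offer a laboratory version of these solitons [3,4]. Kasamatsu, Takeuchi, Tsubota and Nitta [5] compared the NL$\sigma$M with numerical solutions of the Gross-Pitaevskii (GP) equations. They fitted the wall pulled by one vortex to $z=T_{\rm eff}^{-1}\ln r+\text{const}$, and found $T_{\rm eff}$ to be smaller than both $m_\sigma$ and the true tension of a planar wall. They gave no formula for $T_{\rm eff}$ and left the interaction between boojums open. Global strings ending on walls have also been computed in related field theories [6,7], and Ref. [7] likewise describes the bending as logarithmic.

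The closest analytic results come from hydrodynamics. Harvey and Fetter [8] and Sonin and Manninen [9] studied the dimple made by a vortex in a sharp superfluid interface. In that theory surface tension balances the Bernoulli pressure, which gives a squared logarithm for one vortex where gravity is negligible. Reference [9] also found that vortex ends on opposite sides repel. We borrow this physical picture and do not claim these two facts as new. For the GP energy itself, rigorous results cover the planar wall [10], the sharp-interface limit [11], and two-dimensional vortex patterns in segregated condensates [12].

In this paper we treat arbitrary vortex configurations in the full three-dimensional GP model.

(i) We prove the formula that replaces Eq. (1), with an error bound. It contains no fitted parameter, and it shows that no constant $T_{\rm eff}$ exists.

(ii) We obtain the leading interaction energy of any number of boojums.

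(iii) We show that neither the height nor the energy is additive. In particular, equal numbers of vortices on the two sides need not leave the wall flat at large distance.

Section II formulates the problem and states the results. Section III derives a Bogomol'nyi-type bound that determines the energy, and Sec. IV determines the shape from the balance of vertical forces. Section V applies the formulas to particular solitons, and Sec. VI concludes.

## II. THEORETICAL FORMULATION OF TWO-COMPONENT BECS

### A. Energy and boundary conditions

Consider two condensates with masses $m_j$, chemical potentials $\mu_j$ and couplings $g_{jk}$, at equal bulk pressure $P=\mu_j^2/2g_{jj}$. We measure lengths in a fixed unit $\xi$ and energy densities in units of $2P$. We put $\kappa_j=\hbar^2/(2m_j\mu_j\xi^2)$ and normalize $\Psi=(\Psi_1,\Psi_2)$ so that $|\Psi_j|^2=\kappa_j$ in the bulk of component $j$. With $U=(|\Psi_1|,|\Psi_2|)$, the grand-canonical GP energy is

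$$E[\Psi]=\int_\Omega\left(|\nabla\Psi|^2+W(U)\right),\qquad W(u)=\frac12\left(\frac{u_1^2}{\kappa_1}+\frac{u_2^2}{\kappa_2}-1\right)^2+(\gamma-1)\frac{u_1^2u_2^2}{\kappa_1\kappa_2}.\tag{2}$$

Here $\gamma=g_{12}/\sqrt{g_{11}g_{22}}>1$. Reference [5] considers $\kappa_1=\kappa_2=1$. The *wall* is the set where $|\Psi_1|^2/\kappa_1=|\Psi_2|^2/\kappa_2$.

In the box $\mathcal B=[0,\sqrt{\kappa_1}]\times[0,\sqrt{\kappa_2}]$, the potential vanishes only at $u_-=(0,\sqrt{\kappa_2})$ and $u_+=(\sqrt{\kappa_1},0)$, and both minima are nondegenerate. Cutting $|\Psi_j|$ down to $\sqrt{\kappa_j}$ lowers the energy, so minimizers have $U\in\mathcal B$.

The planar tension $T$ is the infimum of $\int(|u'|^2+W)\,dz$ over profiles running from $u_-$ to $u_+$. By Theorem 2.1 of Ref. [10], it is attained by a nonnegative profile that approaches $u_\pm$ exponentially. We fix one such profile. By scaling in $z$, each of the two terms contributes $T/2$.

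The container is $\Omega=D\times(-L,L)$, where $D=\{x\in\mathbb R^2:|x|<R\}$. We write $\Lambda=\ln R$ and assume

$$\ell\Lambda^2\le L\le R^{1/10}.\tag{3}$$

The constant $\ell\ge1$ is chosen large enough to leave room for the bent wall. Let $\bar u(z)$ be the planar profile, set equal to $u_\pm$ for $\pm z\ge L/4$ by linear interpolation over a unit interval. This changes its two energy terms by $O(e^{-cL})$, and $R^2e^{-cL}$ is bounded.

The vortices have integer winding numbers $n_k$ and arbitrary positions $x_k$ with $|x_k|\le R/2$. The index set $K_1$ labels those of the upper component $\Psi_1$, and $K_2$ those of the lower component $\Psi_2$. As in studies of Ginzburg-Landau filaments [13], we prescribe their ends on the top and bottom faces. On $\partial\Omega$ we require $\Psi=\Psi^{\rm b}$, where

$$\Psi^{\rm b}_j=f_j(x)\,e^{i\varphi_j(x)}\,\bar u_j(z),\qquad \varphi_j=\sum_{k\in K_j}n_k\arg(x-x_k),\qquad f_j=\min\Big\{1,\min_{k\in K_j}|x-x_k|\Big\}.\tag{4}$$

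A *ground state* is a minimizer of $E$ among all $H^1$ fields with these boundary values. It exists by the direct method and solves the coupled GP equations. We assume nothing about its wall or its vortex lines inside $\Omega$.

Throughout, the constants $c$, $C$, $\ell$ and those in $O(\cdot)$ depend only on the material parameters, the fixed planar profile, the number of vortices and $\max|n_k|$. They do not depend on $R$, $L$ or the positions.

### B. Main results

Let $r_k=|x-x_k|$ and $d_{kl}=\max\{1,|x_k-x_l|\}$. Let $d_{klk'l'}$ be the largest of these distances among the four indices. Define

$$c_{kl}=\begin{cases}\ \ \kappa_2n_kn_l,&k,l\in K_2,\\-\kappa_1n_kn_l,&k,l\in K_1,\\ \ \ 0,&\text{otherwise},\end{cases}\tag{5}$$

$$h_*(x)=\frac1{2T}\sum_{k,l}c_{kl}\left[\ln\frac{r_k}{d_{kl}}\,\ln\frac{r_l}{d_{kl}}-\ln^2\frac R{d_{kl}}\right],\tag{6}$$

$$E_{\rm B}=-\frac\pi T\sum_{k,l,k',l'}c_{kl}\,c_{k'l'}\int_{\ln d_{klk'l'}}^{\Lambda}(t-\ln d_{kl})(t-\ln d_{k'l'})\,dt.\tag{7}$$

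The sums include coinciding indices.

**Theorem 1 (energy).** *For large $R$ and $L$ satisfying Eq. (3), the ground-state energy is*

$$E=T\pi R^2+2\pi L\sum_{j=1,2}\ \sum_{k,l\in K_j}\kappa_jn_kn_l\ln\frac R{d_{kl}}+E_{\rm B}+O(L\ln L).\tag{8}$$

**Theorem 2 (shape).** *Under the same assumptions, every ground state has the following property. For all $x\in D$ outside a set of area at most $L^6$, the vertical line through $x$ meets the wall, and every intersection point $(x,z)$ satisfies*

$$|z-h_*(x)|\le C\Lambda\ln L.\tag{9}$$

The first two terms of Eq. (8) describe a flat wall and straight vortices of length $L$. Thus $E_{\rm B}$ is the binding energy of the boojums.

The height $h_*$ is generically of order $\Lambda^2$, so Eq. (9) gives its leading behavior whenever $L=R^{o(1)}$. The energy $E_{\rm B}$ is generically of order $\Lambda^3$, so Eq. (8) resolves it when $L\ll\Lambda^3/\ln\Lambda$. For $L=\ell\Lambda^2$, both relative errors are $O(\ln\Lambda/\Lambda)$.

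Away from the vortices, $h_*$ solves the linearized Young-Laplace equation

$$T\nabla^2h=\kappa_2|\nabla\varphi_2|^2-\kappa_1|\nabla\varphi_1|^2.\tag{10}$$

The proofs justify this reduction, including the absence of additional point forces at leading order.

## III. BOGOMOL'NYI-TYPE BOUND FOR THE GP ENERGY

From now on $\Psi$ is a ground state and $R$ is large. We repeatedly use $\Lambda\le\sqrt L$. Statements about vertical lines hold for almost every $x$.

### A. Vortex

We first construct a smoothed version of $h_*$. Let $X$ be the set of vortex positions, and put

$$r_0=L^2,\qquad \eta=\min\{1,(\operatorname{dist}(x,X)/r_0-1)_+\}.$$

Define $A_j=\nabla\varphi_j$, $B_j=\eta A_j$ and $q_j=\kappa_j(2\eta-\eta^2)|A_j|^2$. Since $|A_j|\le C/\operatorname{dist}(x,X)$,

$$|B_j|^2+q_j\le \frac C{r_0^2},\qquad \int_D(|B_j|^2+q_j)\le C\Lambda.\tag{11}$$

With $\delta_{kl}=\max\{r_0,|x_k-x_l|\}$ and $\ln_+=\max\{\ln,0\}$, set

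$$\Pi=\sum_{k,l}c_{kl}\frac{\mathbf 1_{r_k>\delta_{kl}}}{r_k^2},\qquad H=\frac1{2T}\sum_{k,l}c_{kl}\left[\ln_+^2\frac{r_k}{\delta_{kl}}-\ln^2\frac R{\delta_{kl}}\right].\tag{12}$$

Then $H$ is $C^1$ and $T\nabla^2H=\Pi$. Also $|\nabla H|\le C/r_0$ and $|H|\le C\Lambda^2$. We fix $\ell$ so that $|H|\le L/16$.

For $|x|\ge3R/4$ we have $H=O(\Lambda)$ and $\nabla H=O(\Lambda/R)$. Multiplying $H$ by a radial cutoff in this annulus gives a function $H_0$ that vanishes on $\partial D$, with

$$|H_0|\le \frac L{16},\qquad |H-H_0|\le C\Lambda,\qquad|\nabla(H-H_0)|\le \frac{C\Lambda}R.\tag{13}$$

**Lemma 1.**

(a) *We have $\int_D|q_2-q_1-\Pi|\le C$, and $\int_Dq_j=2\pi\kappa_j\sum_{k,l\in K_j}n_kn_l\ln(R/d_{kl})+O(\ln L)$.*

(b) *We have $-\frac T2\int_D|\nabla H|^2=E_{\rm B}+O(\Lambda^2\ln L)$. In particular, $\int_D|\nabla H|^4\le C$.*

(c) *Wherever all $r_k\ge1$, we have $|H-h_*|\le C\Lambda\ln L$.*

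*Proof.* (a) Write $|A_j|^2=\sum_{k,l\in K_j}n_kn_l\,\nabla\ln r_k\cdot\nabla\ln r_l$, and consider one term.

For $r_k>2\delta_{kl}$, the scalar product equals $r_k^{-2}+O(\delta_{kl}r_k^{-3})$. The remainder has bounded integral. So does the part of $r_k^{-2}$ removed by the cutoff, since it lies in finitely many discs of radius $2r_0$.

For $r_k\le2\delta_{kl}$ and $\eta\ne0$, one of $r_k,r_l$ is at least $\delta_{kl}/2$. Hence $1/(r_kr_l)\le2\delta_{kl}^{-1}(1/r_k+1/r_l)$, which has bounded integral over this disc. The same is true of $r_k^{-2}\mathbf 1_{r_k>\delta_{kl}}$.

Each term therefore differs from $r_k^{-2}\mathbf 1_{r_k>\delta_{kl}}$ by $O(1)$ in $L^1$. The integral of the latter over $D$ is $2\pi\ln(R/\delta_{kl})+O(1)$, and $0\le\ln(\delta_{kl}/d_{kl})\le2\ln L$.

(b) The term of $T^2|\nabla H|^2$ with coefficient $c_{kl}c_{k'l'}$ is

$$\ln_+\frac{r_k}{\delta_{kl}}\ \ln_+\frac{r_{k'}}{\delta_{k'l'}}\ \nabla\ln r_k\cdot\nabla\ln r_{k'}.$$

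Let $\delta=\max\{\delta_{kl},\delta_{k'l'},|x_k-x_{k'}|\}$. On the support of this term, one of $r_k,r_{k'}$ is at least $\delta/2$. As in (a), the disc $r_k\le2\delta$ then contributes $O(\Lambda^2)$.

Outside that disc, replacing $x_{k'}$ by $x_k$ makes an error $O(\Lambda^2\delta r_k^{-3})$. The integral over $D$ is thus

$$2\pi\int_{\ln\delta}^\Lambda(t-\ln\delta_{kl})(t-\ln\delta_{k'l'})\,dt+O(\Lambda^2).$$

Replacing the $\delta$'s by the $d$'s of Eq. (7) changes each logarithm by $O(\ln L)$. This proves the first claim. The second follows from $\int|\nabla H|^4\le Cr_0^{-2}\Lambda^3$.

(c) Replacing $\delta_{kl}$ by $d=d_{kl}$ changes $H$ by $O(\Lambda\ln L)$. It remains to check that $\ln(r_k/d)\ln(r_l/d)=\ln_+^2(r_k/d)+O(\Lambda)$. If $r_k\ge2d$, then $\ln(r_l/r_k)=O(1)$. If $r_k<2d$, one of $r_k,r_l$ lies in $[d/2,3d]$, so one factor is bounded. ∎

### B. Domain wall

We use the geodesic description of a phase boundary due to Modica and Sternberg [14]. Let $\Phi_\pm(u)$ be the distance from $u_\pm$ to $u$ in $\mathcal B$, for the line element $2\sqrt W\,|du|$.

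The distance between the two minima is $T$. It is at most $T$ because $2\sqrt W|u'|\le|u'|^2+W$. It is at least $T$ because any path can be parametrized with $|u'|^2=W+s$, and its energy is then at most its length plus $o(1)$ as $s\to0$.

Put $\Phi=\min\{T,\Phi_-\}$. Nondegeneracy of the minima gives

$$W\ge c\min_\pm|u-u_\pm|^2,\qquad \Phi\le C|u-u_-|^2,\qquad T-\Phi\le\Phi_+\le C|u-u_+|^2.$$

Almost everywhere, $|\partial_v\Phi(U)|\le2\sqrt{W}\,|\partial_vU|$ for every direction $v\in\mathbb R^3$. Thus $\partial_vU\mapsto\partial_v\Phi(U)$ is a linear functional of norm at most $2\sqrt W$. Representing it by a vector gives a field $Y:\Omega\to\mathbb R^2$ with

$$\nabla\Phi(U)=2Y\cdot\nabla U,\qquad|Y|^2\le W(U).\tag{14}$$

Let $\mathcal C$ be the union of the unit discs around the vortices. Define the excess energy of a vertical line by

$$\begin{aligned}\varepsilon(x)&=\int\big(|\partial_z\Psi|^2+W-\partial_z\Phi(U)\big)\,dz+T\mathbf 1_{\mathcal C}\\&=\int\Big[|\partial_zU-Y|^2+(W-|Y|^2)+(|\partial_z\Psi|^2-|\partial_zU|^2)\Big]dz+T\mathbf 1_{\mathcal C}.\end{aligned}\tag{15}$$

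All terms in the second line are nonnegative. The integral $\int(|\partial_z\Psi|^2+W)\,dz$ is at most $T+\varepsilon$, with equality outside $\mathcal C$. Hence

$$E[\Psi]=T\pi R^2+\int_D\varepsilon+\int_\Omega|\nabla_\perp\Psi|^2+O(1).\tag{16}$$

Comparison with $\Psi^{\rm b}$, whose energy is at most $T\pi R^2+CL\Lambda$, gives

$$\int_D\varepsilon+\int_\Omega|\nabla_\perp\Psi|^2\le CL\Lambda.\tag{17}$$

We define a mean height of the wall, whether or not the wall is a graph, by

$$h(x)=L-\frac1T\int\Phi(U)\,dz,\qquad T\nabla h=-2\int Y\cdot\nabla_\perp U\,dz.\tag{18}$$

It satisfies $|h|\le L$, and on $\partial D$ it equals a constant $h_0=O(1)$. Finally, let $w_j=\Psi_je^{-i\varphi_j}$.

**Lemma 2.** *There is $c_0\in(0,T)$ such that the following hold on vertical lines.*

(a) *We have $\left|\int|Y|^2dz-T/2\right|\le\sqrt{\varepsilon(T+\varepsilon)}$. Also, $\int U_2^2\,dz$ and $\int U_1^2\,dz$ equal $\kappa_2(L+h)$ and $\kappa_1(L-h)$, up to $O(\sqrt{L(T+\varepsilon)})$.*

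(b) *If $\varepsilon(x)\le c_0$, the line meets the wall, and any intersection height $z_*$ satisfies $|z_*-h(x)|\le C$. Moreover,*

$$|U-u_-|^2\le CW\quad(z<z_*),\qquad|U-u_+|^2\le CW\quad(z>z_*),\tag{19}$$

$$\int_{|z-z_*|>s}(|\partial_z\Psi|^2+W)\,dz\le2\varepsilon+2Te^{-cs}\qquad(s\ge0).\tag{20}$$

(c) *We have $\int(\operatorname{Im}w_j)^2dz\le C(1+L^2\varepsilon)$.*

*Proof.* (a) Outside $\mathcal C$ we have $\int Y\cdot\partial_zU\,dz=T/2$. The first claim follows by applying the Cauchy-Schwarz inequality to $\int Y\cdot(Y-\partial_zU)\,dz$. Inside $\mathcal C$ it follows from $\varepsilon\ge T$ and $\int|Y|^2dz\le\varepsilon$.

The Lipschitz functions $u_2^2-\kappa_2(1-\Phi/T)$ and $u_1^2-\kappa_1\Phi/T$ vanish at both minima, so they are bounded by $C\sqrt W$. Integration in $z$ gives the second claim.

(b) Let $\Sigma\subset\mathcal B$ be the union of the three segments

$$u_1^2/\kappa_1=u_2^2/\kappa_2,\qquad u_1=\tfrac12\sqrt{\kappa_1},\qquad u_2=\tfrac12\sqrt{\kappa_2}.$$

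It avoids the minima, so $\Phi_\pm\ge c_1>0$ on $\Sigma$. Choose $c_0<\min\{c_1,T\}$.

If $\varepsilon(x)\le c_0$, then $x\notin\mathcal C$. The path $U(x,\cdot)$ runs from $u_-$ to $u_+$, so it crosses all three segments, and its length is at most $T+c_0$. Take any $z_*$ with $U(x,z_*)\in\Sigma$. If $\Phi_-(U)\le c_1/2$ at some $z>z_*$, the length would be at least

$$c_1+\tfrac12c_1+(T-\tfrac12c_1)=T+c_1,$$

which is impossible. So $U$ stays a fixed distance from $u_-$ above $z_*$, and likewise from $u_+$ below $z_*$. This proves Eq. (19) for every such $z_*$.

It follows that $\Phi\le CW$ below $z_*$ and $T-\Phi\le CW$ above it. Therefore

$$T|h-z_*|=\left|\int_{z>z_*}(T-\Phi)\,dz-\int_{z<z_*}\Phi\,dz\right|\le C.$$

Next let $m(z)=\int_{-L}^z(|\partial_z\Psi|^2+W)$. For $z<z_*$, Eq. (15) gives $m\le\varepsilon+\Phi(U)\le\varepsilon+Cm'$. Thus $(m-\varepsilon)e^{-z/C}$ is nondecreasing there, and $m(z_*-s)\le\varepsilon+Te^{-s/C}$. The same argument applies from the top, which proves Eq. (20).

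(c) If $\varepsilon>c_0$, use $|w_j|^2\le\kappa_j$. Otherwise take $j=2$, and let $z_*$ be the lowest height where $U_2=\sqrt{\kappa_2}/2$. Above $z_*$, Eq. (19) gives $\int U_2^2\,dz\le C$.

Below $z_*$, write $w_2=U_2e^{i\vartheta}$ with $\vartheta(-L)=0$. Equation (15) gives $\int U_2^2(\partial_z\vartheta)^2dz\le\varepsilon$, so $\vartheta^2\le CL\varepsilon$. This part of the line contributes at most $CL^2\varepsilon$. For $j=1$, start from the top. ∎

### C. Wall-vortex complexes

We now complete squares in the manner of Bogomol'nyi [15], around the slope $Q=\nabla H$ and the flows $B_j$. Let $V_j=U_j\nabla_\perp\arg\Psi_j$, with $V_j=0$ where $U_j=0$, and set

$$S=\sum_{a=1,2}|\partial_aU+Q_aY|^2+\sum_j|V_j-B_jU_j|^2,\qquad J_j=\operatorname{Im}(\bar w_j\nabla_\perp w_j).$$

We have $|\nabla_\perp\Psi|^2=|\nabla_\perp U|^2+\sum_j|V_j|^2$ and $J_j=U_jV_j-A_jU_j^2$. These give the identity

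$$|\nabla_\perp\Psi|^2=S-Q\cdot\nabla_\perp\Phi(U)-|Q|^2|Y|^2+\sum_j\left(\frac{q_j}{\kappa_j}U_j^2+2B_j\cdot J_j\right).\tag{21}$$

The last term has no sign, and it accounts for the freedom of the vortex lines to move. The next lemma bounds it without locating the lines.

**Lemma 3.** *Suppose that $|\chi(x)|\le C$ and $|\nabla\chi(x)|\le C/(r_0+|x-y|)$ for some $y\in D$. Then, for any interval $I\subset(-L,L)$,*

$$\left|\int_{D\times I}\chi\,B_j\cdot J_j\right|\le CL.$$

*Proof.* Write $w_j=\alpha+i\beta$, so that $J_j=\nabla_\perp(\alpha\beta)-2\beta\nabla_\perp\alpha$. Since $\beta=0$ on the lateral boundary and $B_j=0$ near $X$, the integral equals

$$-\int\alpha\beta\operatorname{div}(\chi B_j)-2\int\chi\beta\,B_j\cdot\nabla_\perp\alpha.$$

Because $A_j$ is divergence free, $\operatorname{div}(\chi B_j)=\nabla(\chi\eta)\cdot A_j$. This is bounded by $C/r_0^2$ pointwise and by $C\Lambda$ in $L^1(D)$. Lemma 2(c) gives $\int|\beta|\,dz\le C\sqrt L(1+L^2\varepsilon)$. By Eq. (17), the first term is at most

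$$C\sqrt L\,(\Lambda+L^3\Lambda/r_0^2)\le CL.$$

Similarly, Eq. (11) gives $\int|B_j|^2\beta^2\le C(\Lambda+L^3\Lambda/r_0^2)\le C\Lambda$. The integral of $|\nabla_\perp\alpha|^2$ over $\{\eta\neq0\}\times I$ is at most $CL\Lambda$. Hence the second term is at most $C\Lambda\sqrt L\le CL$. ∎

*Proof of Theorem 1.* Insert Eq. (21) into Eq. (16), and treat the terms in turn.

By Eq. (18), the $z$ integral of $-Q\cdot\nabla_\perp\Phi(U)$ is $TQ\cdot\nabla h$. By Lemma 2(a) and the smallness of $Q$,

$$|Q|^2\int|Y|^2dz\le\frac T2|Q|^2+\frac\varepsilon2+C|Q|^4.$$

By Lemma 2(a) and Eqs. (11) and (17), the terms containing $q_j$ integrate to

$$\int_D\big[q_2(L+h)+q_1(L-h)\big]+O(L)=L\int_D(q_1+q_2)+\int_D\Pi h+O(L),$$

where the equality uses Lemma 1(a) and $|h|\le L$. The terms containing $J_j$ are $O(L)$ by Lemma 3 with $\chi=1$.

Since $T\nabla^2H=\Pi$ and $h=h_0$ on $\partial D$, the unknown height cancels:

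$$\int_D(TQ\cdot\nabla h+\Pi h)=h_0\int_D\Pi=O(\Lambda).$$

With $M=\varepsilon/2+\int S\,dz\ge0$, we obtain

$$E[\Psi]\ge E_0+\int_DM-CL,\qquad E_0=T\pi R^2+L\int_D(q_1+q_2)-\frac T2\int_D|\nabla H|^2.\tag{22}$$

For the upper bound, take the trial field $f_je^{i\varphi_j}\bar u_j(z-H_0(x))$. It has the required boundary values by Eq. (13). Its energy density is bounded over $\mathcal C$, which therefore contributes $O(L)$. Outside $\mathcal C$, its energy per unit area is, up to exponentially small terms,

$$T+\frac T2|\nabla H_0|^2+\kappa_2|A_2|^2\big(L+H_0+O(1)\big)+\kappa_1|A_1|^2\big(L-H_0+O(1)\big).$$

Replacing $\kappa_j|A_j|^2$ by $q_j$ costs $O(L\ln r_0)$, and replacing $(q_2-q_1)H_0$ by $\Pi H_0$ costs $O(L)$. Integration by parts gives

$$\int_D\left(\frac T2|\nabla H_0|^2+\Pi H_0\right)=-\frac T2\int_D|\nabla H|^2+\frac T2\int_D|\nabla(H-H_0)|^2,$$

and the last term is $O(\Lambda^2)$ by Eq. (13). Thus $E[\Psi]\le E_0+CL\ln L$. Together with Eq. (22) and Lemma 1(a,b), this proves Eq. (8). ∎

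Comparing the two bounds also gives

$$\int_DM\le CL\ln L.\tag{23}$$

## IV. SHAPE OF THE WALL

This section proves Theorem 2. We first show that the upper and lower quarters of the container are almost free of wall. We then equate the force transmitted through these layers to the force carried by the wall.

### A. Layers far from the wall

Equation (18) gives

$$T(\nabla h-Q)=-2\int Y\cdot(\nabla_\perp U+QY)\,dz+\left(2\int|Y|^2dz-T\right)Q.$$

By Lemma 2(a), $|\nabla h-Q|\le C(\sqrt M+M)$. Let $F=h-h_0-H_0$, which vanishes on $\partial D$, and extend it by zero. Splitting $D$ according to whether $M\le1$, and using Eqs. (13) and (23), we get

$$|\nabla F|\le G_1+G_2,\qquad 0\le G_1\le C,\qquad G_2\ge0,\qquad\int_D(G_1^2+G_2)\le CL\ln L.\tag{24}$$

We use the standard bound $|F(x)|\le\frac1{2\pi}\int|\nabla F(x')|\,|x-x'|^{-1}dx'$.

- The contribution of $G_1$ is at most $C+C\sqrt{\Lambda L\ln L}=o(L)$, by splitting at $|x-x'|=1$ and using the Cauchy-Schwarz inequality.
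- The contribution of $G_2$ from $|x-x'|>\ln^2L$ is at most $CL/\ln L=o(L)$.
- The remaining contribution has integral at most $CL\ln^3L$ in $x$. It therefore exceeds $L/16$ only on an area $O(\ln^3L)$.

Hence $|h|\le L/4$ outside an area $O(\ln^3L)$.

Call a vertical line *regular* if $\varepsilon\le c_0$ and $|h|\le L/4$. By Eq. (23), the irregular lines occupy an area $O(L\ln L)$.

Let $Z_-=(-L,-L/2)$ and $Z_+=(L/2,L)$. On a regular line $|z_*|\le L/3$, so Eq. (20) applies to these layers with $s=L/6$. On an irregular line we use the bound $T+\varepsilon$. The result is

$$\int_{D\times Z_\pm}(|\partial_z\Psi|^2+W)\le CL\ln L.\tag{25}$$

Moreover, by Eq. (19), the average of $|U-u_\pm|$ over $Z_\pm$ is $O(L^{-1/2})$ on each regular line.

### B. Balance of vertical forces

Fix $y\in D$, and let $D_y$ be the disc of radius $r_0$ around $y$. Let $\chi$ solve $-\nabla^2\chi=\mathbf 1_{D_y}/(\pi r_0^2)$ in $D$, with $\chi=0$ on $\partial D$. The Green function of the disc gives

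$$0\le\chi\le C\Lambda,\qquad|\nabla\chi|\le\frac C{r_0+|x-y|}.$$

Put $g(z)=\min\{1,2(L-|z|)/L\}$. The deformation $z\mapsto z+s\chi(x)g(z)$ fixes $\partial\Omega$. Stationarity of the energy at $s=0$ gives

$$\int_\Omega\chi g'\big(|\nabla_\perp\Psi|^2+W-|\partial_z\Psi|^2\big)=2\int_\Omega g\,\nabla\chi\cdot\operatorname{Re}(\partial_z\bar\Psi\cdot\nabla_\perp\Psi).\tag{26}$$

Consider the left side. We have $g'=\mp2/L$ on $Z_\pm$ and $g'=0$ elsewhere. By Eqs. (14) and (21), the bracket equals

$$\sum_j\left(\frac{q_j}{\kappa_j}U_j^2+2B_j\cdot J_j\right)+O\big(S+W+|\partial_z\Psi|^2\big).$$

The last group contributes $O(\Lambda\ln L)$, by Eqs. (23) and (25). The $J_j$ terms contribute $O(\Lambda)$, by Lemma 3 applied to $\chi/\Lambda$.

In the $q_j$ terms we replace $U$ by $u_\pm$ on $Z_\pm$. By Eq. (11), the error is $O(\Lambda^2L^{-1/2})$ from the regular lines and $O(\Lambda r_0^{-2}L\ln L)$ from the others. Both are $O(\Lambda)$. Using Lemma 1(a), the left side of Eq. (26) is therefore

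$$\int_D\chi\Pi+O(\Lambda\ln L)=-T\int_D\nabla\chi\cdot\nabla H+O(\Lambda\ln L).\tag{27}$$

For the right side, decomposing $\Psi$ into amplitudes and phases gives

$$\left|\operatorname{Re}(\partial_z\bar\Psi\cdot\nabla_\perp\Psi)-Y\cdot\nabla_\perp U\right|\le\big(|\partial_zU-Y|^2+|\partial_z\Psi|^2-|\partial_zU|^2\big)^{1/2}|\nabla_\perp\Psi|.$$

By Eqs. (15) and (17), this difference has $L^1(\Omega)$ norm at most $CL\Lambda$. The same bound holds for $(1-g)|\partial_z\Psi||\nabla_\perp\Psi|$, by Eqs. (17) and (25). Since $|\nabla\chi|\le C/L^2$, Eq. (18) shows that the right side of Eq. (26) is

$$-T\int_D\nabla\chi\cdot\nabla h+O(1).\tag{28}$$

Equating Eqs. (27) and (28) gives $\int_D\nabla\chi\cdot\nabla(h-H)=O(\Lambda\ln L)$. By Eq. (13) and $\int_D|\nabla\chi|\le CR$, we may replace $H$ by $H_0$ at a cost $O(\Lambda)$. The equation for $\chi$ then yields

$$\left|\frac1{\pi r_0^2}\int_{D_y}F\right|\le C\Lambda\ln L\qquad\text{for every }y\in D.\tag{29}$$

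The difference between $F(y)$ and this average is at most $C\int_{D_y}|\nabla F(x)|\,|x-y|^{-1}dx$. The kernel has integral $O(r_0)$. By Eq. (24) and the inequalities of Young and Chebyshev, the difference exceeds $1$ only on an area $O(r_0^2L\ln L)=O(L^5\ln L)$.

Discard this set and the lines with $\varepsilon>c_0$. The total area discarded is less than $L^6$, and it includes $\mathcal C$. On every remaining line, Lemma 2(b) and Eqs. (13) and (29) give $|z_*-H|\le C\Lambda\ln L$. Lemma 1(c) completes the proof of Theorem 2. ∎

## V. STRUCTURE OF THE COMPOSITE SOLITONS

In this section, statements about shapes assume $L=R^{o(1)}$, and statements about energies assume $L\ll\Lambda^3/\ln\Lambda$. They are sharp to leading order when the distances being compared are different powers of $R$.

### A. A wall with one vortex

For a vortex of winding number $n$ in the lower component, at the origin,

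$$h_*=\frac{\kappa_2n^2}{2T}\left(\ln^2r-\ln^2R\right),\qquad E_{\rm B}=-\frac{\pi\kappa_2^2n^4}{3T}\ln^3R.\tag{30}$$

The hydrodynamic dimple profile thus holds for GP ground states, without an axisymmetric ansatz. A logarithmic fit through two points at radii $r$ and $r'$ gives

$$T_{\rm eff}\simeq\frac{2T}{\kappa_2n^2\ln(rr')}.\tag{31}$$

The fitted tension depends on the fitting range and tends to zero as that range moves outward.

The mechanism is the force balance $2\pi rT\,h_*'=2\pi\kappa_2n^2\ln r$. Its right side is the flow energy per unit length of the vortex inside radius $r$, which is dropped in the reduction to the NL$\sigma$M. This accounts qualitatively for the excess flexibility reported in Ref. [5].

The asymptotic dependence on winding number is quadratic, whereas the fits in Ref. [5] grow more slowly than $n$. Those fits were made in a trap at moderate radii, where Eq. (30) is not expected to apply quantitatively.

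### B. Interaction between two boojums

Take one vortex on each side, a distance $d\ge1$ apart, and put $a_j=\kappa_jn_j^2$. Then

$$E_{\rm B}=-\frac\pi{3T}\left[(a_2-a_1)^2\ln^3R+2a_1a_2\ln^3d\right].\tag{32}$$

The bulk term of Eq. (8) does not depend on $d$, so the end points repel for either sign of the circulations. This quantifies, within GP theory, the repulsion found in Ref. [9]. It is also consistent with the displaced end points seen in Ref. [5]. When the two vortices are coaxial, the leading bending cancels only if $a_1=a_2$.

For two singly quantized vortices of the same sign in the lower component, with $\kappa_2=1$,

$$E=T\pi R^2+4\pi L\ln\frac{R^2}d-\frac{2\pi}{3T}\ln^3\frac{R^2}d+O(L\ln L).\tag{33}$$

Here the wall mediates an attraction. Writing $s=\ln(R^2/d)$, the derivative of the explicit terms with respect to $s$ is $4\pi(L-s^2/2T)$. By Eq. (6), $s^2/2T$ is the depth of the wall near the end points. The net effect is the usual repulsion between parallel vortices, acting over their shortened length.

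### C. A wall with multiple vortices

Let $N_j=\sum_{k\in K_j}n_k$. At distances $r$ large compared with the size of the vortex cluster, Eq. (6) becomes

$$h_*=\frac{\kappa_2N_2^2-\kappa_1N_1^2}{2T}\ln^2r-\frac{\ln r}T\sum_{k,l}c_{kl}\ln d_{kl}+\text{const}+O(\Lambda).\tag{34}$$

The wall is flat there, to leading order, only if both coefficients vanish at their respective orders. The second condition equates the interaction energies of the upper and lower vortices, and it has no counterpart in Eq. (1).

For example, let $\kappa_1=\kappa_2=1$, and place a pair of unit vortices on each side, with separations $d_+$ above and $d_-$ below. The NL$\sigma$M wall is asymptotically flat. The GP wall instead follows

$$z\simeq\frac2T\ln\frac{d_+}{d_-}\,\ln r+\text{const}.$$

Suppose that the two pairs are a distance $b\gg d_\pm$ apart. The terms of Eq. (7) that couple them add up to

$$\frac{2\pi}T\int_{\ln b}^\Lambda(4t-2\ln d_-)(4t-2\ln d_+)\,dt+O(\Lambda^2).\tag{35}$$

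The terms linear in $\ln d_+$ or $\ln d_-$ depend jointly on a pair separation and on $b$, so they are three-body interactions. The term $(8\pi/T)\ln d_-\ln d_+\ln(R/b)$ is a four-body interaction, since no three vortices contain both pairs.

This failure of additivity occurs because the Bernoulli pressure is quadratic in the circulations. A similar failure of superposition is known for charged colloids at fluid interfaces [16].

## VI. DISCUSSION AND CONCLUSION

We have obtained the leading shape and binding energy of a domain wall pulled by an arbitrary set of vortices, for ground states of the three-dimensional GP energy. Equation (6) takes the place of the logarithm of a rational map, and Eq. (7) gives the interaction between boojums. The intercomponent coupling enters both formulas only through the planar tension $T$. At this order it does not matter whether the vortex cores are filled or empty.

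The results have three limitations. First, they concern a uniform condensate with the vortex ends and the rim of the wall held fixed, so harmonic traps and rotation are not covered. Second, the container must be much wider than it is tall, and the relative errors decay only logarithmically. Third, the estimates do not resolve distances below a fixed power of $L$. They therefore do not determine the subleading term proportional to $\ln r$ for a single vortex, which should depend on the core energy. That term would be needed for a quantitative comparison with condensates of present experimental size.
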